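\documentclass[11pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cT}{\mathcal T}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fL}{\mathfrak L}
\newcommand{\ta}{{\tilde\alpha}}
\newcommand{\nr}{^{\mathrm{nr}}}
\newcommand{\adj}{_{\mathrm{ad}}}
\newcommand{\scn}{_{\mathrm{sc}}}
\newcommand{\sub}{\subseteq}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\symb}{symb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
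\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{notn}[thm]{Notation}
\numberwithin{equation}{section}

\title{On the saturability of Moy-Prasad subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a connected reductive group over a finite extension $K/\Q_p$. Perdue showed that the Moy-Prasad filtration is a saturated $p$-valuation on $G_{x,\frac1{p-1}+}$ if $p>2$ and a maximally split maximal torus of $G$ is weakly induced. We remove both hypotheses and prove a converse. For all $G$, $p$, $x$ and $r>0$, the group $G_{x,r}$ is saturable if and only if it is $p$-valuable, if and only if it is torsion-free and its image in the adjoint group lies in a Moy-Prasad subgroup of depth greater than $\frac1{p-1}$. This yields a necessary and sufficient condition for a pro-$p$ Iwahori subgroup to be saturable. We also compute the Lazard Lie algebras of $G_{x,\frac1{p-1}+}$, and for tame groups and very good $p$ we describe all $p$-valuable compact open subgroups of $G(K)$.
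\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

\subsection{Lazard theory}

A \emph{$p$-valuation} on a compact $p$-adic Lie group, in the sense of Lazard \cite{Laz}, is a filtration compatible with commutators and $p$th powers. When it is \emph{saturated}, it attaches to the group a Lie algebra over $\Z_p$ from which the group can be recovered. A group is \emph{$p$-valuable} if it has a $p$-valuation, and \emph{saturable} if it has a saturated one. Our main reference for this theory is \cite{Sch}.

Let $K/\Q_p$ be a finite extension with ramification index $e_K$, and let $G$ be a connected reductive $K$-group. In mod $p$ representation theory one wants to apply Lazard's methods to a pro-$p$ Iwahori subgroup $I\sub G(K)$; see for instance \cite{A+}. Lazard \cite[III.3.2.7]{Laz} showed that $I$ is saturable for $\mathrm{GL}_n$ and $\mathrm{SL}_n$ when $p-1>e_Kn$, and that this can fail when $p-1=e_Kn$. Totaro \cite[Proposition 12.1]{Tot} constructed $p$-valuations for semisimple groups under an explicit bound on $p$, and Klopsch \cite{Klo} proved saturability for further classical groups. Lahiri and Sorensen \cite[Proposition 3.5]{LS} proved it for split groups with $p-1>e_Kh$, where $h$ is the Coxeter number.

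\subsection{Moy-Prasad filtrations}

We normalize the valuation of $\overline\Q_p$ by $v(p)=1$, and throughout the paper we write
\[c=\frac1{p-1}.\]
For $x$ in the semisimple building $\cB(G)$ and $r>0$, let $G_{x,r}\sub G(K)$ be the Moy-Prasad subgroup \cite{MP}, and let $G_{x,r+}=\bigcup_{s>r}G_{x,s}$. These groups depend on a choice of filtration on tori. Unless we say otherwise, we use Yu's minimal congruent filtration \cite{Yu}, \cite[Section B.10]{KP}. On weakly induced tori, that is, tori which become induced over a tame extension, it agrees with the standard filtration used by Moy and Prasad. Put
\[\omega_x(g)=\sup\{r\mid g\in G_{x,r}\}.\]
The closest earlier result is \cite[Theorem 1.2]{Per}.

\begin{thm}[Perdue]\label{perdue}
Suppose that $p>2$ and that $G$ has a weakly induced maximally $K$-split maximal torus. Then $\omega_x$ is a saturated $p$-valuation on $G_{x,c+}$ for each $x\in\cB(G)$.
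\end{thm}

Perdue deduces that $I$ is saturable for quasisplit semisimple $G$ under an explicit bound on $p$ \cite[Theorem 1.4]{Per}, and computes the Lie algebras of $G_{x,c+}$ under the hypotheses of Theorem \ref{perdue}. Two questions remain. Are these hypotheses needed? And when $r\le c$, which groups $G_{x,r}$ are saturable for \emph{some} $p$-valuation? We answer both.

\subsection{Main results}

\subsubsection{\texorpdfstring{$p$}{p}-valuations on Moy-Prasad filtration groups}

In the next three theorems, $p$ is any prime and $G$ is any connected reductive $K$-group.

\begin{thm}\label{existence}
For each $x\in\cB(G)$, the function $\omega_x$ is a saturated $p$-valuation on $G_{x,c+}$. The same is true if the Moy-Prasad subgroups are defined with the standard filtration on tori.
\end{thm}

Up to the center, this accounts for every $p$-valuable Moy-Prasad subgroup.

\begin{thm}\label{classification}
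For $x\in\cB(G)$ and $r>0$, the following are equivalent.
\begin{enumerate}
\item $G_{x,r}$ is saturable.
\item $G_{x,r}$ is $p$-valuable.
\item $G_{x,r}$ is torsion-free, and its image in $G\adj(K)$ lies in $(G\adj)_{y,c+}$ for some $y\in\cB(G)$.
\end{enumerate}
The point $y$ can be taken in any given apartment containing $x$. If $G$ is adjoint, the conditions hold if and only if $G_{x,r}=G_{y,s}$ for some $y$ and some $s>c$. If $p=2$ and $G$ is not a torus, they hold if and only if $r>1$.
\end{thm}

The passage to $G\adj$ in (3) is necessary even for simply connected groups; see Example \ref{su3}.

Write $G\scn=\prod_i\mathrm R_{K_i/K}G_i$ with $G_i$ absolutely simple over $K_i$. Let $h_i$ be the twisted Coxeter number of $G_i$ over the maximal unramified extension $K_i\nr$. This is the Coxeter number if $G_i$ splits over $K_i\nr$, and otherwise it is given by the following table.
\[
\begin{array}{c|ccccc}
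\text{type over }K_i\nr&{}^2A_{2n}&{}^2A_{2n-1}&{}^2D_n&{}^3D_4,\ {}^6D_4&{}^2E_6\\ \hline
h_i&4n+2&4n-2&2n&12&18
\end{array}
\]

\begin{thm}\label{iwahori}
For a pro-$p$ Iwahori subgroup $I\sub G(K)$, the following are equivalent.
\begin{enumerate}
\item $I$ is saturable.
\item $I$ is $p$-valuable.
\item $p-1>e_{K_i}h_i$ for all $i$, and $I$ contains no element of order $p$ of the center of $G$.
\end{enumerate}
If $G$ is semisimple, the condition on the center follows from the inequalities.
\end{thm}

For semisimple $G$, the sufficiency of the inequalities is essentially contained in \cite{Per}. What is new is their necessity, and the treatment of arbitrary centers. In particular, the bound of Lahiri and Sorensen is necessary for every split group other than a torus, over every $K$, even when $I$ is torsion-free.

Away from a few primes, the criterion for $p$-valuability extends to all compact open subgroups. Recall that $p$ is \emph{very good} for a simple type if $p\nmid n+1$ in type $A_n$, $p>2$ in types $B,C,D$, $p>3$ in the exceptional types, and $p>5$ in type $E_8$.

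\begin{thm}\label{open}
Suppose that, for each $i$, the prime $p$ is very good for $G_i$ and $G_i$ splits over a tame extension of $K_i$. A compact open subgroup of $G(K)$ is $p$-valuable if and only if it is torsion-free and its image in $G\adj(K)$ lies in $(G\adj)_{y,c+}$ for some $y\in\cB(G)$.
\end{thm}

Here some restriction on $p$ is needed (Example \ref{pgl2}), although we do not claim that ours is the weakest possible.

As in \cite{LS} and \cite{Per}, we check saturation on the factors of an Iwahori factorization and then descend along an unramified extension. The main new point in Theorem \ref{existence} is an estimate for the $p$th power map on Yu's models of a wild torus. For the converse, we observe that any $p$-valuation forces long products of the operators $\Ad(g)-1$ to be small. We then move $x$ to a point $y$ at which $G_{x,r}$ has the largest possible depth, a variant of the optimal points of \cite{MP}. If that depth is at most $c$, the leading terms of $G_{x,r}$ at $y$ generate an operator which is not nilpotent, and this is a contradiction. The prime $2$, and ramified $\mathrm{SU}_3$ at the prime $3$, need separate arguments.

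\subsubsection{The Lazard Lie algebras}

Let $\fg=\Lie(G)$, and let $\fg_{x,r}\sub\fg(K)$ be the Lie algebra of the smooth model of $G_{x,r}$. The following removes the hypotheses from \cite[Theorems 1.5 and 1.6]{Per}.

\begin{thm}\label{lie}
For all $p$, $G$, $x$ and $r>c$, the logarithm is a bijection $G_{x,r}\to\fg_{x,r}$. Hence the Lazard Lie $\Z_p$-algebra of $(G_{x,c+},\omega_x)$ is $\fg_{x,c+}$ with its Moy-Prasad filtration, and the logarithm induces an isomorphism $\gr G_{x,c+}\to\gr\fg_{x,c+}$ of Lie $\F_p[\varepsilon]$-algebras.
\end{thm}

\section{Background}

\subsection{\texorpdfstring{$p$}{p}-valuations}

Let $H$ be a compact $p$-adic Lie group.

\begin{defn}
A \textbf{filtration} of $H$ is a function $\omega:H\to(c,\infty]$, infinite exactly at $1$, such that each $H_r=\{g\mid\omega(g)\ge r\}$ is an open subgroup. We call it \textbf{periodic} if $g\mapsto g^p$ is a bijection $H_r\to H_{r+1}$ for every $r>c$. It is a \textbf{$p$-valuation} if $\omega(g^p)=\omega(g)+1$ for all $g$ and
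\begin{equation}\label{comm}
[H_r,H_s]\sub H_{r+s}\qquad\text{for all }r,s>c.
\end{equation}
A $p$-valuation is \textbf{saturated} if every $g$ with $\omega(g)>c+1$ is a $p$th power.
\end{defn}

For a $p$-valuation the openness of $H_r$ is automatic, since $H_r$ contains all $p^n$th powers for $n\ge r$. So this is the usual notion. By compactness, a filtration takes finitely many values below any bound, and the $H_r$ form a basis of neighborhoods of $1$. We write $\gr_rH=H_r/H_{r+}$. Every $p$-valuation satisfies
\begin{equation}\label{isometry}
\omega(g^{-p}h^p)=\omega(g^{-1}h)+1
\end{equation}
by \cite[Proposition 25.1]{Sch}. It follows that the saturated $p$-valuations are exactly the periodic filtrations satisfying \eqref{comm}.

\begin{rem}\label{fixed}
Let $\omega$ be a saturated $p$-valuation on $H$. Since $p$th roots are unique, $\omega$ remains saturated on the fixed points of any group of automorphisms of $H$ \cite[Proposition 2.8]{Per}. Also, $H_r$ is saturable for each $r>c$: choose $r'\in[c,r)$ with $H_r=H_{r'+}$, and use $\omega-(r'-c)$.
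\end{rem}

The next lemma is a version of the compatibility argument of \cite{LS} in which $\omega$ is not known beforehand to be a $p$-valuation.

\begin{lem}\label{glue}
Let $\omega$ be a filtration of $H$ satisfying \eqref{comm}. Let $A_1,\dots,A_m$ be closed subgroups on which $\omega$ is periodic, such that multiplication $\prod_i(A_i\cap H_r)\to H_r$ is bijective for all $r>c$. Then $\omega$ is a saturated $p$-valuation.
\end{lem}

\begin{proof}
For $g,h\in H_r$, the Hall-Petrescu formula \cite[Appendix A]{DDMS} gives
\begin{equation}\label{hall}
g^ph^p=(gh)^p\,z_2^{\binom p2}\cdots z_{p}^{\binom pp},\qquad z_i\in H_{ir}.
\end{equation}
Here $p$ divides $\binom pi$ for $1<i<p$, and $pr>r+1$.

Fix $t$. We prove $\omega(g^p)\ge\min\{\omega(g)+1,t\}$ by descending induction on $r=\omega(g)$, the case $r\ge t$ being clear. By \eqref{hall} and induction, the $p$th power map is a homomorphism $H_r\to H/H_{\min\{r+1,t\}}$. It kills each $A_i\cap H_r$, so it is trivial. As $t$ was arbitrary, $\omega(g^p)\ge\omega(g)+1$.

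Now \eqref{hall} shows that the $p$th power map induces a homomorphism $\gr_rH\to\gr_{r+1}H$. The factorization gives $\gr_rH=\bigoplus_i\gr_rA_i$, so this homomorphism is bijective. Thus $\omega$ is a $p$-valuation. By \eqref{isometry}, the $p$th power map induces injections $H_r/H_t\to H_{r+1}/H_{t+1}$ for $t\ge r$, and these finite sets have the same size. So the compact set of $p$th powers of elements of $H_r$ is dense in $H_{r+1}$, and hence equal to it.
\end{proof}

\subsection{Review of reductive groups}\label{review}

We refer to \cite{KP} for the material of this subsection, with depths rescaled so that $v(p)=1$.

\begin{notn}\label{notation}
Let $S\le G$ be a $K$-torus which contains a maximal $K$-split torus and is maximal split over $K\nr$. Let $F/K$ be a finite unramified extension splitting $S$, with residue field $k_F$, and put $\Gamma=\Gal(F/K)$. Then $G_F$ is quasisplit and $T=Z_G(S)$ is a maximal torus. Let $\cA$ be the apartment of $S$ in $\cB(G_F)$. Its fixed set $\cA^\Gamma$ is an apartment of $\cB(G)$, and every apartment arises in this way.

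Let $\Phi=\Phi(G_F,S_F)$, with nondivisible roots $\Phi^{\mathrm{nd}}$ and a basis $\Delta$. We write $\ta$ for an absolute root restricting to $\alpha\in\Phi$. The roots over $\alpha$ form one Galois orbit over $F$, and the field of definition $F_\ta$ is totally ramified over $F$. The difference of two roots over $\alpha$ is never a root. If $\alpha$ is not multipliable, they are pairwise orthogonal and $\alpha^\vee$ is the sum of their coroots.

Fix a Chevalley-Steinberg system $(X_\ta)$ for $G_F$ and put $C_\ta=d\ta^\vee(1)$. We take the associated point $x_0$ as the origin of $\cA$, so that roots become functions on $\cA$. The tori $T\scn\le G\scn$ and $T\adj\le G\adj$ are induced over $F$, and each has group of $F$-points $\prod_{\alpha\in\Delta}F_\ta^\times$.
\end{notn}

For $x\in\cA$ and $r>0$ we have subgroups $U_{\alpha,x,r}\sub U_\alpha(F)$ and $T(F)_r\sub T(F)$, recalled in the next two sections. We use the following standard facts.

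\begin{itemize}
\item[(G1)] Multiplication is a bijection
\[\prod_{\alpha\in\Phi^{-,\mathrm{nd}}}U_{\alpha,x,r}\times T(F)_r\times\prod_{\alpha\in\Phi^{+,\mathrm{nd}}}U_{\alpha,x,r}\to G(F)_{x,r},\]
and $[G(F)_{x,r},G(F)_{x,s}]\sub G(F)_{x,r+s}$ \cite[Section 13.2]{KP}.
\item[(G2)] For $x\in\cA^\Gamma$ there is a smooth $\cO_K$-model $\mathcal G_{x,r}$ of $G$ with connected fibers whose $\cO_F$-points are $G(F)_{x,r}$ \cite[Proposition 9.8.3]{KP}. We have $G_{x,r}=G(F)_{x,r}^\Gamma$, and $H^1(\Gamma,G(F)_{x,r})=1$ by Lang's theorem.
\item[(G3)] For integers $n\ge1$, the group $G_{x,r+n}$ is the kernel of $\mathcal G_{x,r}(\cO_K)\to\mathcal G_{x,r}(\cO_K/p^n)$ \cite[Section 8]{Yu}, \cite[Sections 8.5 and 9.8]{KP}.
\end{itemize}

\section{\texorpdfstring{$p$}{p}-valuations on root groups}

For odd $p$, the following is \cite[Proposition 3.1]{Per}. Exponential coordinates give a proof for all $p$.

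\begin{prop}\label{roots}
For $x\in\cA$ and $\alpha\in\Phi^{\mathrm{nd}}$, the groups $U_{\alpha,x,r}$ with $r>c$ form a periodic filtration of $U_{\alpha,x,c+}$.
\end{prop}

\begin{proof}
Put $a=\alpha(x)$ and $L=F_\ta$. If $\alpha$ is not multipliable, then $U_{\alpha,x,r}\cong\{u\in L\mid v(u)+a\ge r\}$ and the claim is clear.

Let $\alpha$ be multipliable. Then $L$ has an involution $u\mapsto\bar u$, and $U_\alpha(F)$ is the group of pairs $(u,w)\in L^2$ with $u\bar u=w+\bar w$, under the law $(u,w)(u',w')=(u+u',w+w'+u\bar u')$. By definition, $U_{\alpha,x,r}$ is the product of
\[\{(u,w)\mid\tfrac12v(w)+a\ge r\}\qquad\text{and the central subgroup}\qquad\{(0,w)\mid v(w)+2a\ge r\}.\]
For $z+\bar z=0$ put $\langle u,z\rangle=(u,\frac12u\bar u+z)$. Then $\langle u,z\rangle^n=\langle nu,nz\rangle$.

Choose $\lambda\in L$ with $\lambda+\bar\lambda=1$ and $\mu=v(\lambda)$ maximal, so that $-v(2)\le\mu\le0$. An element $u$ occurs as a first coordinate in $U_{\alpha,x,r}$ exactly when $v(u)+\frac\mu2+a\ge r$. In that case the elements with first coordinate $u$ form the coset of $(u,\lambda u\bar u)=\langle u,(\lambda-\frac12)u\bar u\rangle$ under the central subgroup above. If $r\ge v(2)$, then
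\[v\big((\lambda-\tfrac12)u\bar u\big)+2a\ge-v(2)+2r-\mu\ge r.\]
Therefore, for $r>0$ with $r\ge v(2)$,
\begin{equation}\label{box}
U_{\alpha,x,r}=\big\{\langle u,z\rangle\bigm| v(u)+\tfrac\mu2+a\ge r,\quad v(z)+2a\ge r\big\}.
\end{equation}
Since $c\ge v(2)$ for every $p$, periodicity follows.
\end{proof}

\section{\texorpdfstring{$p$}{p}-valuations on tori}

In this section $T$ is any $K$-torus, $e=e_K$, and $\varpi$ is a uniformizer of $K$. For $r>0$, the \textbf{naive filtration} is
\[T(K)^{\mathrm{nv}}_r=\{t\in T(K)\mid v(\chi(t)-1)\ge r\text{ for all }\chi\in X^*(T)\}.\]
The \textbf{standard filtration} is its intersection with the kernel of the Kottwitz homomorphism. For $r>c$, the logarithm identifies $T(K)_r^{\mathrm{nv}}$ with the $\cO_K$-lattice
\[\Lambda_r(K)=\{X\in\Lie(T)(K)\mid v(d\chi(X))\ge r\text{ for all }\chi\},\]
as one sees over a splitting field. In particular, the naive filtration is periodic on $T(K)^{\mathrm{nv}}_{c+}$.

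\begin{lem}\label{standard}
For $r>c$, the standard and naive filtrations agree.
\end{lem}

\begin{proof}
The Kottwitz homomorphism on $T(K\nr)$ commutes with the Frobenius $\sigma$ and maps the bounded elements to a finite group. Choose $n$ such that $1+\sigma+\dots+\sigma^{n-1}$ kills this group, and let $K'/K$ be unramified of degree $n$. The trace $\Lambda_r(K')\to\Lambda_r(K)$ is onto. So each element of $T(K)^{\mathrm{nv}}_r$ is the norm of a bounded element of $T(K')$, and has trivial Kottwitz invariant.
\end{proof}

Now write $T_r=T(K\nr)_r$ for the minimal congruent filtration. It is left-continuous and has the following properties; see \cite[Section 5]{Yu}, \cite[Section B.10]{KP}, and the summary in \cite[Section 2.3]{Mis}.
\begin{itemize}
\item[(T1)] For $r\ge0$ there is a smooth affine $\cO_K$-model $\cT_r$ with connected fibers such that $T(L)_r=\cT_r(\cO_L)$ for all unramified $L/K$.
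\item[(T2)] $T_{r+n/e}$ is the kernel of reduction modulo $\varpi^n$ on $\cT_r(\cO_{K\nr})$.
\item[(T3)] The filtration is functorial for $K\nr$-tori, and for $r>0$ it is the naive one on induced tori. Hence it is always contained in the naive filtration.
\item[(T4)] For $0<r\le1/e$, the group $T_r$ is generated by $T_{1/e}$ and the images of $R_r$ under all morphisms $R\to T$ from induced $K\nr$-tori.
\end{itemize}

Congruence subgroups of level greater than $c$ in a smooth group scheme are known to be saturated \cite[Lemma 2.2.2]{HKN}. The difficulty below is that $T_r$ is a congruence subgroup of a level $n/e$ which may be at most $c$, even though $r>c$.

\begin{prop}\label{tori}
The groups $T(K)_r$ with $r>c$ form a periodic filtration of $T(K)_{c+}$.
\end{prop}

\begin{proof}
We begin with a general estimate. Suppose that $s\ge0$ and that $m\ge0$ is an integer with $T_s^p\sub T_{s+m/e}$. We claim that for all integers $n\ge1$,
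\begin{equation}\label{formal}
(T_{s+n/e})^p\sub T_{s+\min\{n+e,\ m+pn\}/e}.
\end{equation}
Choose regular functions $Z_1,\dots,Z_d$ on $\cT_s$ which are formal coordinates along the identity section. The functions $Z_i\circ[p]$ take values divisible by $\varpi^m$ on $\cT_s(\cO_{K\nr})$. They are therefore divisible by $\varpi^m$, because $\cT_s$ is smooth. So all coefficients of their power series are divisible by $\varpi^m$. As in any formal group, the coefficients in degrees less than $p$ are also divisible by $p$ \cite[LG 4.21]{Ser}. By (T2), $T_{s+n/e}$ consists of the points of the formal group with coordinates divisible by $\varpi^n$, and \eqref{formal} follows.

Let $r>c$, and write $r=s+n/e$ with $0<s\le1/e$ and $n\ge0$. Taking $s=m=0$ and $n=1$ in \eqref{formal} gives $(T_{1/e})^p\sub T_{\min\{1/e+1,\,p/e\}}$. For an induced torus $R$, the binomial theorem gives $R_s^p\sub R_{\min\{s+1,\,ps\}}$. By (T3) and (T4),
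\begin{equation}\label{first}
T_s^p\sub T_{\min\{s+1,\,ps\}}.
\end{equation}
If $n=0$, this says that $T_r^p\sub T_{r+1}$. If $n\ge1$, put $m=\max\{0,e-n(p-1)\}$. Since $(p-1)r>1$, we have $m/e\le\min\{1,(p-1)s\}$, so $T_s^p\sub T_{s+m/e}$ by \eqref{first}. Since $m+pn\ge n+e$, the estimate \eqref{formal} again gives $T_r^p\sub T_{r+1}$.

It remains to compare indices. The group $T(K)_r$ is open in $T(K)_r^{\mathrm{nv}}$, so it is a free $\Z_p$-module of rank $N=[K:\Q_p]\dim T$, and $T(K)_r^p$ has index $p^N$ in it. The special fiber of $\cT_r$ is smooth, connected and killed by $p$, so it is unipotent and is an affine space as a variety. Hence
\[[T(K)_r:T(K)_{r+1}]=|\cT_r(\cO_K/p)|=p^N.\]
Thus $T(K)_r^p=T(K)_{r+1}$.
\end{proof}

\section{On the Moy-Prasad filtration}

We return to Notation \ref{notation}.

\subsection{The quasisplit case}

We allow some freedom in the filtration of the torus, which will be needed in Section \ref{converse}.

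\begin{prop}\label{quasisplit}
Let $x\in\cA$, and let $M\sub T(F)$ be a compact open subgroup with a periodic filtration. Suppose that for all $r>c$, the group $M_r$ contains the image of $T\scn(F)_r$ and maps into $T\adj(F)_r$. Let $H_r$ be generated by $M_r$ and the groups $U_{\alpha,x,r}$. Then the $H_r$ define a saturated $p$-valuation on $H=\bigcup_{r>c}H_r$.
\end{prop}

\begin{proof}
Let $N_r$ be the image of $G\scn(F)_{x,r}$ in $G(F)$. By (G1) for $G\scn$, we have $[N_r,N_s]\sub N_{r+s}$. Commutators of $T(F)$ with $U_\alpha(F)$ can be computed in $G\adj$, so (G1) for $G\adj$ gives
\[[M_r,U_{\alpha,x,s}]\sub U_\alpha(F)\cap G\adj(F)_{x,r+s}=U_{\alpha,x,r+s}.\]
Hence $M$ normalizes each $N_s$, and $[M_r,N_s]\sub N_{r+s}$. It follows that $H_r=M_rN_r$ and $[H_r,H_s]\sub N_{r+s}\sub H_{r+s}$.

The factorization of $N_r$ shows that the product map of (G1), with $M_r$ in place of $T(F)_r$, has image $H_r$. It is injective, being the restriction of the open immersion of the big cell. Now apply Lemma \ref{glue} and Proposition \ref{roots}.
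\end{proof}

\subsection{The general case}

\begin{proof}[Proof of Theorem \ref{existence}]
Choose $S$ with $x\in\cA^\Gamma$. By Proposition \ref{tori} and (T3), Proposition \ref{quasisplit} applies to $M_r=T(F)_r$. By Lemma \ref{standard}, it also applies to the standard filtration. In both cases $\omega_x$ is a saturated $p$-valuation on $G(F)_{x,c+}$. By Remark \ref{fixed}, it is one on the group of $\Gamma$-fixed points, which is $G_{x,c+}$.
\end{proof}

\section{The converse}\label{converse}

\subsection{Contracting subgroups}

Fix a basis of $\fg(K)$. For an endomorphism $A$ of $\fg(K)$, let $v(A)$ be the least valuation of a matrix entry.

\begin{defn}
A subgroup $H\sub G(K)$ is \textbf{contracting} if there are $s>c$ and $b\in\R$ such that
\[v\big((\Ad h_1-1)\cdots(\Ad h_n-1)\big)\ge ns-b\qquad\text{for all }n\ge1\text{ and }h_1,\dots,h_n\in H.\]
\end{defn}

This does not depend on the basis, and depends only on the image of $H$ in $G\adj(K)$. It implies that $v(\lambda-1)>c$ for every eigenvalue $\lambda$ of $\Ad h$, for $h\in H$.

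\begin{lem}\label{contract}
A $p$-valuable compact open subgroup $H\sub G(K)$ is contracting.
\end{lem}

\begin{proof}
Let $\omega$ be a $p$-valuation on $H$, and let $s>c$ be its least value. For $X\in\fg(K)$, the number $w(X)=\omega(\exp p^nX)-n$ does not depend on $n\gg0$. The function $w$ is finite and locally constant away from $0$, and $w(pX)=w(X)+1$. So it differs by a bounded amount from the least valuation of a coordinate.

For $h\in H$, the elements $X_n=p^{-n}\log\big(h\exp(p^nX)h^{-1}\exp(-p^nX)\big)$ converge to $(\Ad h-1)X$ and satisfy $w(X_n)\ge w(X)+s$. Hence $w((\Ad h-1)X)\ge w(X)+s$, and the lemma follows by iteration.
\end{proof}

\begin{lem}\label{two}
If $p=2$ and $G$ is not a torus, then $G_{x,1}$ is not both torsion-free and contracting.
\end{lem}

\begin{proof}
Assume $x\in\cA^\Gamma$, and let $Y\ne0$ be the cocharacter lattice of $(S\cap G_{\mathrm{der}})^\circ$. By (T3), $G_{x,1}$ contains $B=(Y\otimes(1+2\cO_F))^\Gamma$. The map $1+2z\mapsto z\bmod\varpi$ sends $B$ onto $(Y\otimes k_F)^\Gamma$, which spans $Y\otimes k_F$. If some $\alpha\in\Phi$ is nonzero on $Y/2Y$, we therefore find $t\in B$ with $v(\alpha(t)-1)=1=c$. Then $G_{x,1}$ is not contracting.

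Otherwise all Cartan integers of $\Phi$ are even, so $\Phi$ is a product of copies of $A_1$. The Frobenius then acts on $Y\otimes\Q$ by a signed permutation matrix, whose characteristic polynomial is a product of factors $X^m\pm1$. Its value at $1$ is even, so $(Y/2Y)^\Gamma\neq0$. Thus $B$ contains the nontrivial finite group $(Y\otimes\{\pm1\})^\Gamma$.
\end{proof}

\subsection{Affine roots}\label{affine}

In this subsection and the next, $G$ is absolutely simple and either simply connected or adjoint. We also assume that $p>2$ or that $G$ is split.

Let $\Psi$ be the affine root system of $G_F$. It consists of the functions $\alpha+\gamma$ on $\cA$ with $\alpha\in\Phi^{\mathrm{nd}}$ and $\gamma\in v(F_\ta^\times)$, together with the functions $2\alpha+v(z)$ with $\alpha$ multipliable and $z\in F_\ta^\times$ traceless. Let $\delta>0$ generate $v(F_\ta^\times)$ for a shortest root $\alpha$. All constant terms above lie in $\delta\Z$, and the filtration of $T(F)$ jumps at the positive elements of $\delta\Z$. We adjoin these constant functions and put
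\[\widehat\Psi=\Psi\cup\delta\Z,\qquad P(x,r)=\{\psi\in\widehat\Psi\mid\psi(x)\ge r\}.\]
By (G1) and \eqref{box}, where now $\mu=0$, the group $G(F)_{x,r}$ depends only on the set $P(x,r)$ and increases with it.

Write $\dot\psi$ for the gradient of $\psi$, and fix a Weyl-invariant inner product. Then
\begin{equation}\label{sum}
\psi,\psi'\in\widehat\Psi,\quad(\dot\psi,\dot\psi')<0\qquad\Longrightarrow\qquad\psi+\psi'\in\widehat\Psi.
\end{equation}
Indeed, if the gradients are opposite, the sum lies in $\delta\Z$. Otherwise, say $|\dot\psi|\ge|\dot\psi'|$. Then $\langle\dot\psi',\dot\psi^\vee\rangle=-1$, and $\psi+\psi'$ is the reflection of $\psi'$ in $\psi$.

For $r>0$ define
\[\rho(x,r)=\max_{y\in\cA}\ \min_{\psi\in P(x,r)}\psi(y)\ \ge r.\]
Only the least $\psi$ of each gradient matters, and the minimum tends to $-\infty$ as $y$ goes to infinity. So the maximum exists.

\begin{lem}\label{move}
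Let $x\in\cA^\Gamma$, $P=P(x,r)$ and $\rho=\rho(x,r)$.
\begin{enumerate}
\item For each $s\in[r,\rho)$ there is $y\in\cA^\Gamma$ with $P=\{\psi\in\widehat\Psi\mid\psi(y)>s\}$.
\item There is $y\in\cA^\Gamma$ with $\psi(y)\ge\rho$ for $\psi\in P$ and $\psi(y)\le\rho$ for $\psi\in\widehat\Psi\setminus P$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Consider the inequalities $\psi(y)>s$ for $\psi\in P$ and $\psi'(y)<s$ for $\psi'\in\widehat\Psi\setminus P$. Their solution set is convex and $\Gamma$-stable, so it suffices to show that it is nonempty. The system is equivalent to a finite one. If it has no solution, then by the transposition theorem for strict inequalities \cite[Section 7.8]{Schr}, some nontrivial nonnegative combination of the functions $\psi-s$ and $s-\psi'$ is a constant $\le0$. The combinations with zero gradient form a rational cone, so we may take the coefficients to be integers. This gives a relation of the form
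\begin{equation}\label{relation}
\sum_{i=1}^n\psi_i-\sum_{j=1}^m\psi_j'+\sum_{k=1}^l\eta_k=\kappa\le(n-m)s,
\end{equation}
where $\kappa$ is constant, $\psi_i\in P$, $\psi'_j\in\widehat\Psi\setminus P$, and $\eta_k\in\widehat\Psi$ with $\eta_k(x)\ge0$. So far $l=0$ and $n+m>0$. Evaluating at $x$ gives $\kappa\ge(n-m)r$, strictly if $m>0$. As $s\ge r$, this forces $n>m$.

Among all relations \eqref{relation} with $n>m$, choose one with $n+m+l$ minimal. Suppose that $m>0$. If $\sum\dot\psi'_j=0$, then $\sum\psi'_j$ is a constant less than $ms$, and we can delete all the $\psi_j'$. Otherwise $\sum\dot\psi_j'=\sum\dot\psi_i+\sum\dot\eta_k$ is nonzero, so some $\dot\psi_j'$ has positive inner product with some $\dot\psi_i$ or some $\dot\eta_k$. By \eqref{sum}, in the first case we can combine $\psi_i-\psi_j'$ into one term of type $\eta$, and in the second case we can combine $\psi_j'-\eta_k$ into one term of type $\psi'$. Neither step changes $n-m$. Each possibility contradicts minimality, so $m=0$.

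Suppose that $l>0$. If $\sum\dot\eta_k=0$, we can delete all the $\eta_k$. Otherwise some $(\dot\psi_i,\dot\eta_k)$ is negative, and $\psi_i+\eta_k\in P$. So $l=0$ as well. We are left with $\sum\psi_i=\kappa\le ns<n\rho$. This is impossible at a point where the maximum defining $\rho$ is attained.

(2) If $\rho=r$, take $y=x$. Otherwise the points found in (1) stay in a compact set, and we take a limit point as $s\to\rho$.
\end{proof}

\subsection{Leading terms}\label{leading}

Let $E/K$ be a finite Galois extension which contains $F$ and splits $T$, and let $y\in\cA^\Gamma$. Let $w_y$ be the valuation on $\fg(E)$ for which the Chevalley basis is orthogonal, with $w_y(X_\ta)=\alpha(y)$ and with $w_y=0$ on a basis of $X_*(T)$. This is the Moy-Prasad filtration of $\fg(E)$ at $y$, so it is $\Gal(E/K)$-invariant. The graded Lie algebra $\fL=\bigoplus_\nu\fL_\nu$ of $w_y$ is the Chevalley Lie algebra over $\gr E=k_E[\varpi_E^{\pm1}]$.

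For $\rho>0$, the Moy-Prasad isomorphism of the split group $G_E$ is a Galois-equivariant map
\[\symb:G(E)_{y,\rho}/G(E)_{y,\rho+}\xrightarrow{\ \sim\ }\fL_\rho.\]
It sends $\exp(zX_\ta)$ to the class of $zX_\ta$, and $\lambda(1+z)$ to the class of $z\,d\lambda(1)$ for $\lambda\in X_*(T)$. For $h\in G(E)_{y,\rho}$, the operator $\Ad h-1$ raises $w_y$ by at least $\rho$ and induces $\ad\symb(h)$ on $\fL$. This can be checked on the generators just listed, using that the divided powers of $\ad X_\ta$ preserve the Chevalley lattice.

We have $G(F)_{y,\rho}\sub G(E)_{y,\rho}$, and for $h\in U_{\alpha,y,\rho}$ the symbol of $h$ is the class of $\log h$. For multipliable $\alpha$, with roots $\ta,\ta'$ above it, this follows from \eqref{box} and
\[\langle u,z\rangle=\exp(uX_\ta)\exp(\bar uX_{\ta'})\exp\big((\pm z\pm\tfrac12u\bar u)X_{\ta+\ta'}\big),\]
since the term $\frac12u\bar uX_{\ta+\ta'}$ has valuation at least $2\rho$.

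\begin{lem}\label{nil}
Let $H\sub G(K)$ be contracting and let $0<\rho\le c$. For large $n$, every product of $n$ operators $\ad\symb(h)$ with $h\in H\cap G_{y,\rho}$ is zero. In particular, the Lie $k_E$-algebra generated by these symbols consists of $\ad$-nilpotent elements.
\end{lem}

\begin{proof}
The corresponding product of operators $\Ad h-1$ raises $w_y$ by at least $ns-b'$, for some fixed $s>c$ and $b'$. This exceeds $n\rho$ for large $n$.
\end{proof}

\begin{prop}\label{key}
Let $p>2$, let $G$ be absolutely simple and simply connected, and let $x\in\cA^\Gamma$ and $0<r\le c$. If $G_{x,r}$ is contracting, there is $y\in\cA^\Gamma$ such that
\begin{equation}\label{star}
\psi(x)\ge r\iff\psi(y)>c\qquad\text{for all }\psi\in\Psi.
\end{equation}
\end{prop}

\begin{proof}
Until Step 4, we exclude the case in which $p=3$ and $\Phi$ has type $BC_1$. Put $P=P(x,r)$ and $\rho=\rho(x,r)$. By Lemma \ref{move}(1), it suffices to show that $\rho>c$. Suppose that $\rho\le c$, and take $y$ as in Lemma \ref{move}(2), so that
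\[G(F)_{y,\rho+}\sub G(F)_{x,r}\sub G(F)_{y,\rho}.\]
Let $W=\symb(G(F)_{x,r})\sub\fL_\rho$, and let $\fh$ be the Lie ring generated by $W$. It is fixed pointwise by $\Gal(E/F)$.

\emph{Step 1: every element of $\fh$ is $\ad$-nilpotent.} By (G1) and the formulas for $\symb$, the group $W$ is the sum of the images of the $\cO_F$-lattices $\log U_{\alpha,x,r}$ for $\alpha\in\Phi^{\mathrm{nd}}$, and
\begin{equation}\label{torallattice}
\Big\{\sum_{\tau}\tau(z)C_{\tau\ta}\Bigm|z\in F_\ta,\ v(z)\ge r\Big\}\qquad\text{for }\alpha\in\Delta,
\end{equation}
where $\tau$ runs over the $F$-embeddings of $F_\ta$. So $W$ is a $k_F$-vector space with a semilinear action of $\Gamma$, and it is spanned by the traces of its elements. For $h\in G(F)_{x,r}$, the product $\prod_{\sigma\in\Gamma}\sigma(h)$ is $\Gamma$-fixed modulo $G(F)_{y,\rho+}$. By (G2) it is congruent to an element of $G_{x,r}$, whose symbol is the trace of $\symb(h)$. Thus $\symb(G_{x,r})$ spans $W$, and Lemma \ref{nil} applies.

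\emph{Step 2: for some $\alpha\in\Phi$, the ring $\fh$ contains an element $D=\sum d_\ta C_\ta$, summed over the roots above $\alpha$, with every $d_\ta\in\gr E$ nonzero.} Let $P_0=\{\psi\in P\mid\psi(y)=\rho\}$. If $P_0$ contains a constant, then $\rho\in\delta\Z$, and we use \eqref{torallattice} with $\alpha$ shortest and $v(z)=\rho$. So assume that it does not. The convex hull of the gradients of $P_0$ contains $0$, for otherwise a small move of $y$ would raise $\min_{\psi\in P}\psi(y)$ above $\rho$.

Let $\Sigma$ be the set of $\alpha\in\Phi$ such that $\fh$ contains a nonzero homogeneous element of $S$-weight $\alpha$. By Galois invariance, such an element has the form $\sum b_\ta X_\ta$ with every $b_\ta$ a unit of $\gr E$. The set $\Sigma$ contains the gradients of $P_0$, so there is a relation $\alpha_1+\dots+\alpha_n=0$ with $n\ge2$ and $\alpha_i\in\Sigma$. Take $n$ minimal. Two of the terms, say $\alpha$ and $\beta$ with $|\alpha|\ge|\beta|$, satisfy $(\alpha,\beta)<0$. Let $X,Y\in\fh$ be nonzero homogeneous elements of weights $\alpha,\beta$. If $\beta=-\alpha$, then $D=[X,Y]$ has the required form.

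Suppose that $\beta\ne-\alpha$. Then $\langle\beta,\alpha^\vee\rangle=-1$, so $\alpha$ is not multipliable. Write $X=\sum b_\ta X_\ta$ and put $X'=\sum\pm b_\ta^{-1}X_{-\ta}$, with signs chosen so that $[X,X']=\sum C_\ta=d\alpha^\vee(1)$. This gives an $\mathfrak{sl}_2$-triple for which $Y$ has weight $-1$. If $[X,Y]=0$, then
\[(\ad X)^2(\ad X')^2Y=4Y\ne0.\]
But $(\ad X')^2Y=0$, because $\langle\beta-2\alpha,\alpha^\vee\rangle=-5$ shows that $\beta-2\alpha\notin\Phi\cup\{0\}$. Hence $[X,Y]\ne0$ and $\alpha+\beta\in\Sigma$, contrary to the minimality of $n$.

\emph{Step 3: some absolute root is nonzero on $D$.} If $\alpha$ is not multipliable, then $\ta(D)=2d_\ta\ne0$. Otherwise $G$ has absolute type $A_{2m}$, and the two roots $\ta,\ta'$ above $\alpha$ are a basis of a subsystem of type $A_2$. If $m\ge2$, some root pairs to $1$ with $\ta^\vee$ and is orthogonal to $\ta'$, and it takes the value $d_\ta$ on $D$. If $m=1$, then $p\ne3$ and $(2\ta+\ta')(D)=3d_\ta\neq0$. Thus $\ad D$ is not nilpotent, which contradicts Step 1.

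\emph{Step 4: the case $p=3$ and $\Phi=\{\pm\alpha,\pm2\alpha\}$.} Here $G$ is the quasisplit $\mathrm{SU}_3$ of a ramified quadratic extension $L/K$, and we may take $F=K$. We have $v(K^\times)=2\delta\Z$, $c=\frac12\in\delta\Z$, and
\[\Psi=(\pm\alpha+\delta\Z)\cup(\pm2\alpha+\delta+2\delta\Z).\]
Using the affine Weyl group, assume that $0\le\alpha(x)\le\delta/2$. For $z\in K$ with $v(z)\ge r$, the element $(2\alpha)^\vee(1+z)\in G_{x,r}$ has the eigenvalue $1+z$ on $\fg$. So $[r,c]$ does not meet $2\delta\Z$. Hence $c$ is an odd multiple of $\delta$, and $r>c-\delta$.

Suppose that $c-\alpha(x)\ge r$. Take $u\in L$ with $v(u)=c$, and put $X=uX_\ta+\bar uX_{\ta'}$ and $Y=\bar uX_{-\ta}+uX_{-\ta'}$. Then $\exp X$ and $\exp Y$ lie in $G_{x,r}\cap G_{x_0,c}$. The bracket of their symbols at $x_0$ is the class of $\pm u\bar u(C_\ta+C_{\ta'})$, on which $\ta$ is nonzero. This contradicts Lemma \ref{nil}.

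So $c-\alpha(x)<r\le c$, and $0<\alpha(x)\le\delta/2$. The values of $\Psi$ at $x$ are the numbers in $c\pm\alpha(x)+\delta\Z$ and $c\pm2\alpha(x)+2\delta\Z$. None of them lies in $(c-\alpha(x),c]$, so \eqref{star} holds with $y=x$.
\end{proof}

\subsection{The classification}

Now $G$ and $p$ are arbitrary again.

\begin{proof}[Proof of Theorem \ref{classification}]
If $r>c$, all three conditions hold with $y=x$, by Theorem \ref{existence} and Remark \ref{fixed}. So let $r\le c$ and $x\in\cA^\Gamma$. Each condition implies that $G_{x,r}$ is torsion-free and contracting. For (1) and (2) this is Lemma \ref{contract}. For (3), apply that lemma to $(G\adj)_{y,c+}$, which is $p$-valuable by Theorem \ref{existence}. The assertion about $p=2$ now follows from Lemma \ref{two}.

Assume that $G_{x,r}$ is torsion-free and contracting. We prove (3) and (1). If $G$ is not a torus, then $p>2$ by Lemma \ref{two}. The group $(G\scn)_{x,r}=\prod_iG_i(K_i)_{x_i,r}$ maps into $G_{x,r}$, so each factor is contracting. Applying Proposition \ref{key} to each $G_i$, we obtain $y\in\cA^\Gamma$ with
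\[U_{\alpha,x,r}=U_{\alpha,y,c+}\qquad\text{for all }\alpha\in\Phi^{\mathrm{nd}}.\]
If $G$ is a torus, this holds vacuously. By (G1), we have $G(F)_{x,r}=T(F)_r\,G(F)_{y,c+}$, and the two factors meet in $T(F)_{c+}$. Since $H^1(\Gamma,T(F)_{c+})=1$ by (G2), taking fixed points gives
\begin{equation}\label{product}
G_{x,r}=T(K)_r\,G_{y,c+}.
\end{equation}
For $t\in T(K)_r$, contraction gives $v(\ta(t)-1)>c$ for every absolute root. The roots generate $X^*(T\adj)$, and $T\adj$ is induced over $F$, so $T(K)_r$ maps into $T\adj(K)_{c+}$. With \eqref{product}, this proves (3). It also shows that $G_{x,r}=G_{y,c+}$ if $G$ is adjoint, which gives the assertion about adjoint groups.

To prove (1), put $M=T(K)_r\,T(F)_{c+}$. If $m\in M$ has finite order and $\sigma\in\Gamma$, then $\sigma(m)m^{-1}$ is a torsion element of $T(F)_{c+}$, hence trivial. So $m\in T(K)_r\sub G_{x,r}$, and $m=1$. Thus $M$ is torsion-free. Choose $s\in(c,c+1]$ with $T\adj(F)_s=T\adj(F)_{c+}$, and for $\nu>c$ put
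\[M_\nu=M^{p^{k}}\,T(F)_\nu,\qquad k=\lceil\nu-s\rceil\ge0.\]
This is a periodic filtration of $M$, by Proposition \ref{tori} and because $M$ is torsion-free. The group $M_\nu$ contains the image of $T\scn(F)_\nu$. It maps into $T\adj(F)_\nu$, since $M^{p^k}$ maps into $T\adj(F)_{s+k}$. By Proposition \ref{quasisplit} at the point $y$, the $\Gamma$-stable group $H=M\,G(F)_{y,c+}$ is saturable. By \eqref{product} we have $G_{x,r}\sub H\sub G(F)_{x,r}$, so $G_{x,r}=H^\Gamma$ is saturable by Remark \ref{fixed}.
\end{proof}

\begin{ex}\label{su3}
Let $K=\Q_3$, let $G=\mathrm{SU}_3$ for $L=\Q_3(\sqrt3)$, and let $0<\alpha(x)<\frac14$. Then $G_{x,1/2}=T(K)_{1/2}\,G_{x,1/2+}$, where $T(K)_{1/2}$ consists of the matrices $\mathrm{diag}(t,\bar t/t,1/\bar t)$ with $t\in1+\sqrt3\,\cO_L$. The simple absolute roots take the values $t^2/\bar t$ and $\bar t^2/t$, which are $1$ modulo $3$. So $G_{x,1/2}$ maps into $(G\adj)_{x,1/2+}$. The map is injective, as $L$ has no primitive cube root of unity. Hence $G_{x,1/2}$ is saturable. But it lies in no $G_{y,1/2+}$, since it contains a matrix with eigenvalue $1+\sqrt3$.
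\end{ex}

\subsection{Pro-\texorpdfstring{$p$}{p} Iwahori subgroups}

\begin{proof}[Proof of Theorem \ref{iwahori}]
Write $I=G_{x,r}$ with $x\in\cA^\Gamma$ in a chamber and $0<r\le c$ small. Since the residue field is finite, $x$ also lies in a chamber of $\cA$. Theorem \ref{classification} shows that (1) and (2) are equivalent, and it settles the case of a torus. If $p=2$ and $G$ is not a torus, all three conditions fail. So let $p>2$.

Consider one factor $G_i$, with the notation of Subsection \ref{affine}. Its simple affine roots $\psi_j$ are conjugate to the elements of $\Delta\cup\{\delta-\beta\}$. Here $\beta$ is the highest root if $G_i$ splits over $K_i\nr$ or $\Phi$ is nonreduced, and the highest short root otherwise. Hence $\sum a_j\psi_j=\delta$ for positive integers $a_j$ with sum $1+\mathrm{ht}(\beta)$. In the split case this sum is $h_i$, and $\delta=1/e_{K_i}$. In the five columns of the table the sum is $2n+1$, $2n-1$, $n$, $4$, $9$, and $1/(e_{K_i}\delta)$ is $2$, $2$, $2$, $3$, $2$. In all cases,
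\begin{equation}\label{average}
\frac{\sum a_j\psi_j}{\sum a_j}=\frac1{e_{K_i}h_i}.
\end{equation}

If $I$ is $p$-valuable, it is torsion-free and contracting. Proposition \ref{key} gives a point at which every $\psi_j$ exceeds $c$, and (3) follows from \eqref{average}.

Conversely, assume (3). Let $y\in\cA^\Gamma$ be the point at which the simple affine roots of each $G_i$ all take the value $1/(e_{K_i}h_i)>c$. Then $(G\adj)_{x,0+}=(G\adj)_{y,c+}$, and this group is torsion-free. So the torsion elements of $I$ are central in $G$, hence trivial, and Theorem \ref{classification} gives (1).

Finally, a prime dividing the order of the center of $G_i$ divides $n+1\le h_i$ in type $A_n$, and is at most $3$ in the other types. So the inequalities imply that the center of $G\scn$ has order prime to $p$. This proves the last assertion.
\end{proof}

\subsection{Arbitrary compact open subgroups}

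The use of instability in the next proof to increase the depth goes back to \cite{MP}.

\begin{proof}[Proof of Theorem \ref{open}]
Let $H\sub G(K)$ be compact open. Suppose that $H$ is torsion-free and maps into $(G\adj)_{y,c+}$. Let $A\cong\Z_p^d$ be the image of $H$ in $(G/G_{\mathrm{der}})(K)$, modulo torsion. The map $H\to(G\adj)_{y,c+}\times A$ has finite kernel, so it embeds $H$ in a $p$-valuable group.

Conversely, let $H$ be $p$-valuable. Then it is torsion-free, pro-$p$ and contracting. Passing to the factors of $G\adj$, we must prove the following: if $G$ is adjoint, absolutely simple and tamely ramified, and $p$ is very good, then every contracting pro-$p$ subgroup $H\sub G(K)$ lies in some $G_{y,c+}$.

\emph{Reduction to split groups.} Let $E/K$ be finite, tame and Galois, and let $s>c$. By (G1), the set of $y\in\cB(G_E)$ with $H\sub G(E)_{y,s}$ is closed and convex when $G_E$ is split. It is Galois-stable, so if it is nonempty it contains a fixed point $y$. By tame descent, $y\in\cB(G)$ and $G(E)_{y,s}\cap G(K)=G_{y,s}$ \cite[Section 12.9]{KP}. So we may assume that $G$ is split, and we may replace $K$ by finite unramified extensions.

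\emph{A point of maximal depth.} The group $H$ fixes a point of the building. Since $p\nmid|\pi_1(G)|$, it lies in a parahoric subgroup, and hence in a pro-$p$ Iwahori subgroup. So there are numbers $r>0$ such that $H\sub G(K')_{y,r}$ for some finite unramified $K'/K$ and some $y$. Suppose that all of them are at most $c$. If $r$ occurs with the point $y$, then $\rho(y,r)\ge r$ also occurs. There are finitely many numbers $\rho(y,r)$ with $0<r\le c$, since $y$ is conjugate to a point of a fixed closed chamber. Hence a largest $r$ occurs; call it $\rho$. After enlarging $K$ and conjugating, we have $H\sub G_{y,\rho}$ with $y\in\cA$. We use Subsection \ref{leading} with $E=K$.

Let $\bar G\supseteq\bar T$ be the adjoint Chevalley group and its torus over $\overline\F_p$, and let $\bar\fg=\Lie(\bar G)$. Setting $\varpi=1$ identifies $\fL_\nu\otimes\overline\F_p$ with the sum $\bar\fg_\nu$ of the $\bar T$-weight spaces of weight $\alpha\in\Phi\cup\{0\}$ with $\alpha(y)\equiv\nu\pmod\delta$. The $\bar\fg_\nu$ are the weight spaces of the diagonalizable subgroup scheme $Q\sub\bar T$ whose character group is the image of $y:\Z\Phi\to\R/\delta\Z$. The reductive group $\bar G_0=Z_{\bar G}(Q)^\circ$ is generated by $\bar T$ and the root groups with $\alpha(y)\in\delta\Z$. So each of its elements acts on $\bar\fg_\rho$ in the same way as some element of $G(K\nr)_{y,0}$.

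\emph{Instability.} List $\symb(H)$ as a finite tuple $\mathbf X$ in $\bar\fg_\rho$. Let $\mathbf Y=(Y_j)$ be a point of a closed $\bar G_0$-orbit in the closure of $\bar G_0\mathbf X$. We claim that $\mathbf Y=0$. By Lemma \ref{nil}, all sufficiently long products of the $\ad Y_j$ vanish. If $\mathbf Y\ne0$, let $Z=[Y_{j_1},[Y_{j_2},\dots,Y_{j_k}]]$ be a nonzero bracket of maximal length $k\ge1$. It is nilpotent, commutes with every $Y_j$, and spans a $Q$-stable line.

As $p$ is very good, the centralizer $Z_{\bar G}(Z)$ is smooth, and there is a cocharacter $\lambda$ of $\bar G$ with $\Ad\lambda(t)Z=t^2Z$ whose parabolic subgroup contains $Z_{\bar G}(Z)$ \cite[2.9, 5.3 and 5.9]{Jan}. The stabilizer $N=Z_{\bar G}(Z)\lambda(\mathbb G_m)$ of the line through $Z$ is then smooth, contains $Q$, and lies in this parabolic subgroup. Conjugating the inclusion $Q\to N$ by $\lambda(t)$ gives a family of homomorphisms over the affine line, whose member at $t=0$ commutes with $\lambda$. Conjugacy classes of homomorphisms from a diagonalizable group to a smooth affine group are open \cite[XI, 4.2 and 5.1]{SGA3}, so all members of this family are $N$-conjugate. Replacing $\lambda$ by an $N$-conjugate, we may thus assume that $\lambda$ is a cocharacter of $\bar G_0$.

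Each $Y_j$ lies in $\Lie Z_{\bar G}(Z)$, so $\lim_{t\to0}\Ad\lambda(t)\mathbf Y$ exists. It lies in the closed orbit of $\mathbf Y$. But the bracket defining $Z$ vanishes on it and not on $\mathbf Y$. This contradiction proves the claim.

By the Hilbert-Mumford criterion, $\mathbf X$ has only positive weights for some cocharacter $\xi$ of $\bar G_0$. After enlarging $K$ and conjugating $H$ by an element of $G_{y,0}$, we have $\xi\in X_*(T)$. Then $H$ lies in the group generated by $G_{y,\rho+}$ and the $U_{\alpha,y,\rho}$ with $\langle\alpha,\xi\rangle>0$. Hence $H\sub G_{y+\epsilon\xi,\rho+}$ for small $\epsilon>0$, contrary to the maximality of $\rho$.
\end{proof}

\begin{ex}\label{pgl2}
The conclusion of Theorem \ref{open} fails for $G=\mathrm{PGL}_2$ over $\Q_2$. Give $\fg=\mathfrak{sl}_2$ the valuation $w$ for which the standard basis $X_\alpha,C_\alpha,X_{-\alpha}$ is orthogonal with values $\frac12,1,\frac12$. Let $H$ consist of the $g$ such that $\Ad g-1$ raises $w$ by at least $\frac32$. This compact open subgroup embeds in a Moy-Prasad subgroup of $\mathrm{GL}_3(\Q_2)$ of depth $\frac32$, so it is $p$-valuable. It contains $\exp(2X_{\pm\alpha})$. If both elements lay in $G_{y,1+}$, both matrices $2X_{\pm\alpha}$ would raise the valuation on $\Q_2^2$ attached to $y$ by more than $1$. This is impossible, as their product has the eigenvalue $4$.
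\end{ex}

\section{The Lie algebra}

For $g\in G_{x,0+}$, the logarithm is defined by $\log g=p^{-n}\log(g^{p^n})\in\fg(K)$ for $n\gg0$. Once saturation is known, the lattice $\log G_{x,r}$ can be computed near the identity.

\begin{proof}[Proof of Theorem \ref{lie}]
In formal coordinates on $\mathcal G_{x,r}$, the logarithm is an analytic map tangent to the identity. So for large $n$ it maps the kernel of reduction modulo $p^n$ bijectively onto $p^n\fg_{x,r}$. By (G3), this kernel is $G_{x,r+n}$. By Theorem \ref{existence}, the $p^n$th power map is a bijection $G_{x,r}\to G_{x,r+n}$. Hence $\log$ is a bijection $G_{x,r}\to\fg_{x,r}$.

For any saturated group $(H,\omega)$, the Lazard Lie $\Z_p$-algebra is the subring $\log H$ of $\Lie(H)$, filtered by the lattices $\log H_r$, and the logarithm induces an isomorphism of the associated graded Lie $\F_p[\varepsilon]$-algebras \cite[IV.1.3.5 and IV.3.2.5]{Laz}, \cite[Sections 31 and 32]{Sch}. Taking $H=G_{x,c+}$ completes the proof.
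\end{proof}

\end{document}
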